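\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dabs}[1]{\op{D}^{\op{abs}}[#1]}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Serre Functors for LG Models]{Serre Functors for Landau-Ginzburg Models without Morita Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
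We give a short proof of the theorem of Favero and Kelly that computes the Serre functor of a gauged Landau-Ginzburg model. The proof uses no dg enhancement, no Thom-Sebastiani theorem, and no generator of the factorization category. It reduces the theorem to a duality for one complex of vector bundles, and proves that duality directly. We then deduce their fractional Calabi-Yau criterion and reprove their comparison theorem for toric models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bondal and Kapranov \cite{BK90} observed that Serre duality can be stated in any linear triangulated category. Throughout, $k$ is an algebraically closed field of characteristic zero.

\begin{definition}
An exact autoequivalence $S$ of a $k$-linear triangulated category is a \newterm{Serre functor} if $\Hom(E,F)\cong\Hom(F,SE)^\vee$ naturally in $E$ and $F$. The category is \newterm{fractional Calabi-Yau} if a positive power of $S$ is a shift, and \newterm{Calabi-Yau} if $S$ itself is a shift.
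\end{definition}

A basic example is the category of graded matrix factorizations of a homogeneous isolated singularity, which Orlov \cite{Orl09} compared with the derived category of the projective hypersurface. Favero and Kelly \cite{FK18} found the general picture. They computed the Serre functor of a gauged Landau-Ginzburg model and used it to construct fractional Calabi-Yau subcategories. Our purpose is to prove these results more simply.

\subsection{General Results}

Let a linearly reductive group $G$ act on a smooth variety $X$. Fix a character $\chi$ of $G$ and a section $w\in\Gamma(X,\cO_X(\chi))^G$, with critical locus $\partial w$. Put
\[
K:=\ker\chi,\qquad n:=\dim X-\dim K,\qquad \omega:=\omega_X\otimes\det\mathfrak k,
\]
where $G$ acts on $\mathfrak k=\op{Lie}K$ by the adjoint action. Thus $\omega$ is the line bundle $\omega_X$, linearized so that it descends to the canonical bundle of $[X/K]$.

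\begin{theorem}[= Theorem~\ref{thm:serre}]\label{intro:serre}
If $[X/K]$ has finite diagonal and $[\partial w/K]$ is proper, then $(-\otimes\omega)[n]$ is a Serre functor on $\dabs{X,G,w}$.
\end{theorem}

This is Theorem 1.2 (= Theorem 2.18) of \cite{FK18}. We do not need its hypothesis $\partial w\subseteq Z(w)$.

\begin{remark}\label{rem:normalization}
In \cite{FK18} the functor is written $(-\otimes\omega_X)[\dim X-\dim G+1]$. That shift equals $n$ when $\chi$ is surjective, as the proof there tacitly assumes. The character $\det\mathfrak k$ is trivial when $G$ is connected or abelian, or $K$ is finite. Section~\ref{sec:examples} shows that in general the formula has to be read as above.
\end{remark}

The proof in \cite{FK18} shows that a dg enhancement is smooth and proper and then applies Shklyarov's description of the inverse Serre bimodule \cite{Shk07}. It rests on two substantial results of Ballard, Favero, and Katzarkov \cite{BFK14}: bimodules are factorizations on $X\times X$, and sheaves on $\partial w$ generate. Lin and Pomerleano \cite{LP13} and Preygel \cite{Pre11} had taken a similar route in the $2$-periodic case, and Kundu and Sreedhar \cite{KS26} have recently extended Preygel's method to derived stacks.

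We avoid this theory entirely. For locally free factorizations $E$ and $F$, the curvatures cancel in $C=\sHom(E,F)$, which is an ordinary complex, exact away from $\partial w$. The theorem becomes the statement
\[
\Hom(C,\omega[n])\cong\Hom(\cO,C)^\vee
\]
in the derived category of equivariant sheaves. This follows from one base change map, which we check on exterior products and evaluate on the diagonal.

The ingredients have precedents. Doryn and Lazaroiu \cite{DL18} dualize the complex $C$ on complex manifolds, with no group, using analytic Serre duality; Shklyarov \cite{Shk16} treats the affine case. Morphisms of factorizations are described by hypercohomology in \cite{LP13,BW12}. Related duality theorems are known for schemes with proper supports \cite{Sch18} and for stacks \cite{Nir08,Nee14,HP24}. We invoke none of them. Our proof of the case we need combines Verdier's use of the diagonal \cite{Ver69} with Neeman's use of Brown representability \cite{Nee96}. It shares one computation with \cite[Lemma 2.16]{FK18}, the dual of the diagonal, which we redo. Our argument does not show that the category is homologically smooth, a fact that \cite{FK18} uses again for categorical resolutions.

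\subsection{Toric Results}\label{subsec:toricintro}

Let $M$ and $N$ be dual lattices. Let $\nu\subset N$ be a finite set of points on distinct rays, generating a strictly convex cone $\sigma$ of full dimension. We identify each of these rays with its point in $\nu$. Suppose that for some $\mathfrak m\in M_{\mathbb Q}$ the set
\[
\nu_{=1}:=\{v\in\nu\mid\langle\mathfrak m,v\rangle=1\}
\]
generates $\sigma$, and write $\nu_{\neq1}$ for its complement. The cone is \newterm{almost Gorenstein} if $\mathfrak m\in M$.

Set $S_\nu:=\ker(\gm^\nu\to N\otimes\gm)$. Let one more copy of $\gm$, the R-charge, scale a subset of the coordinates of $\A^\nu$. Let $w$ be an $S_\nu$-invariant polynomial of R-charge one.

Take simplicial fans $\Sigma$ and $\tilde\Sigma$ with support $\sigma$ whose toric varieties are semiprojective, such that $\Sigma(1)\subseteq\nu_{=1}$ and $\tilde\Sigma(1)=\nu$. Write $U_\Sigma\subseteq\A^{\Sigma(1)}$ and $U_{\tilde\Sigma}\subseteq\A^\nu$ for their Cox open sets. Let $H\subseteq S_\nu\times\gm$ be the subgroup fixing the coordinates outside $\Sigma(1)$, and obtain $\bar w$ from $w$ by setting those coordinates to $1$.

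\begin{theorem}[{\cite[Theorem 1.7]{FK18}}]\label{thm:toric}
Put $\mathcal D:=\dabs{U_\Sigma,H,\bar w}$ and $\tilde{\mathcal D}:=\dabs{U_{\tilde\Sigma},S_\nu\times\gm,w}$.
\begin{enumerate}
\item If $\mathfrak m>1$ on $\nu_{\neq1}$, then $\mathcal D$ embeds fully faithfully in $\tilde{\mathcal D}$.
\item If $\mathfrak m<1$ on $\nu_{\neq1}$, then $\tilde{\mathcal D}$ embeds fully faithfully in $\mathcal D$.
\item If $\nu_{\neq1}$ is empty, then $\mathcal D\cong\tilde{\mathcal D}$.
\end{enumerate}
When $[\partial\bar w/S_{\Sigma(1)}]$ is proper, $\mathcal D$ is fractional Calabi-Yau, and it is Calabi-Yau if $\sigma$ is also almost Gorenstein.
\end{theorem}

The proof in \cite{FK18} quotes the general wall-crossing theorem of \cite{BFK19}; see also \cite{HL15}. We prove the toric case directly, using the grade restriction windows of Herbst, Hori, and Page \cite{HHP08} and Segal \cite{Seg11}; compare \cite{Kaw05,HW12}. That method is not new. We include the argument so that this theorem too has a short and complete proof.

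\subsection{Plan of Paper}

Section~\ref{sec:serre} contains the whole proof of Theorem~\ref{intro:serre}, followed by the fractional Calabi-Yau criterion. Section~\ref{sec:toric} proves Theorem~\ref{thm:toric}. Section~\ref{sec:examples} gives the two examples promised in Remark~\ref{rem:normalization}.

\section{Serre Duality for Landau-Ginzburg Models}\label{sec:serre}

\subsection{Background on Equivariant Sheaves}

Write $\cX:=[X/G]$. Let $\op D(\cX)$ be the unbounded derived category of equivariant quasi-coherent sheaves, with morphism spaces $\Hom_\cX$. Functors between derived categories are derived. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Every equivariant coherent sheaf on $X$ is a quotient of an equivariant vector bundle \cite{Tho87}. The category $\op{Qcoh}_GX$ is locally noetherian, and it has finite global dimension because $X$ is smooth and taking $G$-invariants is exact. Hence any complex of injectives computes morphisms in $\op D(\cX)$, complexes with bounded coherent cohomology are perfect and compact, and vector bundles generate $\op D(\cX)$.
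\item[(F2)] Pushforward along a morphism of finite type quotient stacks over $k$ preserves coproducts and satisfies flat base change and the projection formula \cite[Theorem 2.6, Corollary 4.12]{HR17}.
\item[(F3)] Suppose a triangulated category with coproducts has a set of compact generators. Then a localizing subcategory containing them is the whole category, and any exact functor out of it that preserves coproducts has a right adjoint \cite[Lemma 3.2, Theorem 4.1]{Nee96}.
\item[(F4)] Each cohomology group of a coherent sheaf on a proper stack over $k$ is finite dimensional \cite[Theorem 1.2]{Ols05}.
\item[(F5)] For a regular closed immersion $i$ of codimension $c$ with normal bundle $\mathcal N$, the Koszul complex gives a canonical isomorphism $(i_*\cO)^\vee\cong i_*\det\mathcal N[-c]$, compatible with flat base change \cite[III.7]{Har66}.
\end{enumerate}

\subsection{Morphisms of Factorizations}

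A \newterm{factorization} is a sequence $E=(E^i)_{i\in\mathbb Z}$ of equivariant quasi-coherent sheaves, periodic in the sense that $E^{i+2}=E^i(\chi)$, with a periodic map $\delta$ of degree one such that $\delta^2=w$. In particular $[2]=-\otimes\cO(\chi)$. A factorization is \newterm{acyclic} if, in the homotopy category, it lies in the thick subcategory generated by totalizations of bounded exact sequences.

The category $\dabs{X,G,w}$ is the idempotent completion of the Verdier quotient of the homotopy category of coherent factorizations by the acyclic ones. Its morphisms may equally be computed in the quotient for quasi-coherent factorizations; see \cite[Definition 2.3]{FK18} and \cite[\S1]{EP15}. Locally free factorizations will always have finite rank. The three lemmas of this subsection are well known.

\begin{lemma}\label{lem:resolve}
Every coherent factorization $E$ receives a closed morphism with acyclic cone from a locally free factorization.
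\end{lemma}

\begin{proof}
By (F1), there is a periodic graded vector bundle $V$ with a surjection $\pi:V\to E$. Give $V\oplus V[-1]$ the differential $(v,v')\mapsto(wv',v)$. Then $(v,v')\mapsto\pi v+\delta\pi v'$ is a surjection of factorizations. Repeat with its kernel. After $\dim X$ steps the kernel is locally free, and we totalize the resulting finite resolution.
\end{proof}

For locally free $E$ and $F$, let $C:=\sHom(E,F)$ be the graded sheaf of periodic maps, so that
\[
C^i=\sHom(E^0,F^i)\oplus\sHom(E^1,F^{i+1}).
\]
The graded commutator with $\delta$ makes $C$ an unbounded complex of equivariant vector bundles.

\begin{lemma}\label{lem:hom}
There are isomorphisms
\[
\Hom(E,F)\cong\Hom_\cX(\cO,C),\qquad
\Hom(F,E\otimes\omega[n])\cong\Hom_\cX(C,\omega[n]),
\]
natural for closed morphisms of locally free factorizations.
\end{lemma}

\begin{proof}
Fix finite injective resolutions $\cO\to I$ and $\omega[n]\to J$. The maps $F\to F\otimes I$ and $E\otimes\omega[n]\to E\otimes J$ have acyclic cones, and their targets have injective components. Mapping into such a target preserves exact sequences, so it kills acyclic factorizations. Morphisms to it can therefore be computed in the homotopy category. The two left-hand sides thus become
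\[
H^0\,\Gamma(X,C\otimes I)^G\qquad\text{and}\qquad H^0\,\Gamma(X,\sHom(F,E)\otimes J)^G.
\]
The first is $\Hom_\cX(\cO,C)$ by (F1). The supertrace pairing $(b,a)\mapsto\op{str}(ba)$ is perfect, and the supertrace vanishes on graded commutators. So the pairing identifies the complex $\sHom(F,E)$ with the termwise dual of $C$, naturally in $E$ and $F$. The second space is therefore $H^0\Gamma(X,\sHom(C,J))^G=\Hom_\cX(C,\omega[n])$.
\end{proof}

\begin{lemma}\label{lem:support}
The complex $C$ is exact outside $\partial w$.
\end{lemma}

\begin{proof}
Forget the group action. Near a point outside $\partial w$, trivialize $F$ and choose a vector field $\xi$ with $\xi(w)=1$. Differentiating $\delta_F^2=w$ gives $\xi(\delta_F)\delta_F+\delta_F\xi(\delta_F)=1$. Hence composition with $\xi(\delta_F)$ contracts $C$.
\end{proof}

\subsection{Duality with Proper Supports}

Assume from now on that $[X/K]$ has finite diagonal. Let $B$ be the classifying stack of $G/K\subseteq\gm$ and let $f:\cX\to B$ be the projection. Sheaves on $B$ are graded vector spaces, and $f_*=\mathbf R\Gamma(X,-)^K$. Set
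\[
\cY:=\cX\times_B\cX=[X\times X/G\times_{\gm}G],
\]
with projections $p,q:\cY\to\cX$ and diagonal $\Delta:\cX\to\cY$. The group $G\times_{\gm}G$ is linearly reductive, so (F1) applies to $\cY$. By (F2), we have $q_*p^*=f^*f_*$.

\begin{lemma}\label{lem:product}
\leavevmode
\begin{enumerate}
\item The complex $\Delta_*\cO$ is perfect, with dual $\Delta_*\omega^{-1}[-n]$.
\item The objects $p^*V\otimes q^*W$, for vector bundles $V,W$ on $\cX$, generate $\op D(\cY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over the atlas $X\times X$, the diagonal is the finite map $K\times X\to X\times X$, $(g,x)\mapsto(gx,x)$. Stabilizers are finite and reduced, so $\mathfrak k\otimes\cO_X$ is a subbundle of $T_X$. Thus $\Delta$ is unramified, with normal bundle $T_X/(\mathfrak k\otimes\cO_X)$ of rank $n$ and determinant $\omega^{-1}$. \'Etale locally on its target, a finite unramified map is a disjoint union of closed immersions \cite[Tag 04HJ]{Stacks}. These are regular because source and target are smooth. Now apply (F5); the isomorphism descends because it is canonical.

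(2) Let $Q$ be right orthogonal to all shifts of these objects. Since the bundles $W$ generate, $q_*(p^*V^\vee\otimes Q)=0$ for every $V$. Choose a smooth cover $U\to\cX$ by an affine scheme, and let $Q_U$ be the pullback of $Q$ to $\cX\times_BU$. The projection $p':\cX\times_BU\to\cX$ is affine. Base change to $U$ gives
\[
\mathbf R\!\Hom_\cX(V,p'_*Q_U)=\mathbf R\Gamma(\cX\times_BU,\,p'^*V^\vee\otimes Q_U)=0.
\]
Hence $p'_*Q_U=0$, so $Q_U=0$, so $Q=0$.
\end{proof}

\begin{proposition}\label{prop:duality}
Let $Z\subseteq X$ be a closed $G$-invariant subset with $[Z/K]$ proper. Let $P\in\op D(\cX)$ have coherent cohomology sheaves supported on $Z$. Then $\Hom_\cX(\cO,P)$ is finite dimensional, and
\[
\Hom_\cX(P,\omega[n])\cong\Hom_\cX(\cO,P)^\vee
\]
naturally in $P$.
\end{proposition}

\begin{proof}
The global dimension is finite. So for one large $m$, independent of $P$, both sides are unchanged by the natural maps $P\leftarrow\tau_{\le m}P\to\tau_{\ge-m}\tau_{\le m}P$. We may therefore assume that $P$ is bounded, hence perfect. Its cohomology sheaves have finite filtrations whose quotients are coherent sheaves on $Z$. By (F4), the bounded complex $f_*P$ has finite dimensional cohomology, which gives the first assertion.

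By (F3), $f_*$ has a right adjoint. Let $D$ be its value on $\cO_B$, with counit $t:f_*D\to\cO_B$. Then
\begin{equation}\label{eq:D}
\Hom_\cX(P,D)=\Hom_B(f_*P,\cO_B)=\Hom_\cX(\cO,P)^\vee.
\end{equation}
More generally, for $L\in\op D(B)$ the projection formula gives
\[
\Hom_B(L,f_*(P^\vee\otimes D))=\Hom_\cX(P\otimes f^*L,D)=\Hom_B(f_*P\otimes L,\cO_B).
\]
In other words, cup product followed by $t$ is a perfect pairing
\[
e:f_*P\otimes f_*(P^\vee\otimes D)\to\cO_B.
\]
Since $f_*P$ is finite dimensional, $f^*e$ is a perfect pairing of perfect complexes on $\cX$. This is the point at which properness matters.

For $A\in\op D(\cY)$, use $q_*p^*D=f^*f_*D$ to define a natural map
\[
\beta_A:\Hom_\cY(A,p^*D)\to\Hom_\cX(q_*A,\cO),\qquad\phi\mapsto f^*t\circ q_*\phi.
\]
We claim that $\beta_A$ is bijective for $A=p^*P\otimes Q$, where $Q\in\op D(\cY)$ is arbitrary. The objects $Q$ all of whose shifts have this property form a localizing subcategory. By (F3) and Lemma~\ref{lem:product}(2), it suffices to treat shifts of $p^*V\otimes q^*W$. Absorbing $V$ and the shift into $P$, we may take $A=p^*P\otimes q^*W$, so that $q_*A=f^*f_*P\otimes W$. By adjunction, maps $\phi:A\to p^*D$ correspond bijectively to maps
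\[
\phi^\flat:W\to q_*p^*(P^\vee\otimes D)=f^*f_*(P^\vee\otimes D).
\]
Base change respects cup products, so $\beta_A(\phi)=f^*e\circ(1\otimes\phi^\flat)$. The claim follows because $f^*e$ is perfect.

Now take $Q=(\Delta_*\cO)^\vee$. By Lemma~\ref{lem:product}(1) and the projection formula, $q_*A=P\otimes\omega^{-1}[-n]$. We compute
\begin{align*}
\Hom_\cX(P,\omega[n])&=\Hom_\cX(q_*A,\cO)\\
&\cong\Hom_\cY(p^*P\otimes(\Delta_*\cO)^\vee,p^*D)\\
&=\Hom_\cY(p^*P,\Delta_*D)\\
&=\Hom_\cX(P,D).
\end{align*}
The second line uses the claim, the third uses the projection formula, and the fourth uses $p\Delta=\op{id}$. Each step is natural in $P$. Equation~\eqref{eq:D} finishes the proof.
\end{proof}

\subsection{The Serre Functor}

\begin{theorem}\label{thm:serre}
If $[X/K]$ has finite diagonal and $[\partial w/K]$ is proper, then $\dabs{X,G,w}$ has finite dimensional morphism spaces and Serre functor
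\[
S=(-\otimes\omega)[n].
\]
\end{theorem}

\begin{proof}
The functor $S$ is an exact autoequivalence. Let $E$ and $F$ be locally free. By Lemma~\ref{lem:support}, Proposition~\ref{prop:duality} applies to $C=\sHom(E,F)$ with $Z=\partial w$. Together with Lemma~\ref{lem:hom}, it gives isomorphisms of finite dimensional spaces
\[
\Hom(F,SE)\cong\Hom_\cX(C,\omega[n])\cong\Hom_\cX(\cO,C)^\vee\cong\Hom(E,F)^\vee,
\]
natural for closed morphisms.

By Lemma~\ref{lem:resolve}, every object of the Verdier quotient is isomorphic to a locally free one. Applying the same lemma to the apex of a roof, we see that every morphism between locally free objects is a fraction of closed morphisms between locally free objects. So the isomorphism is natural on the whole quotient. By naturality it passes to direct summands, hence to the idempotent completion.
\end{proof}

We recover Theorem 1.3 of \cite{FK18}.

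\begin{corollary}\label{cor:fcy}
Suppose in addition that $\chi$ is surjective and that $\omega^{\otimes l}$ is $K$-equivariantly trivial for some $l\ge1$. Then $S^l$ is a shift.
\end{corollary}

\begin{proof}
Let $s$ be a nowhere vanishing $K$-invariant section of $\omega^{\otimes l}$. The function $(g,x)\mapsto(gs/s)(x)$ descends to a unit on $\gm\times X$ that equals $1$ on $\{1\}\times X$. Such a unit is a power of the coordinate on $\gm$. Hence $\omega^{\otimes l}\cong\cO(\chi)^{\otimes j}$ equivariantly for some $j$, and $S^l=[ln+2j]$.
\end{proof}

\section{Toric LG Models and Their Phases}\label{sec:toric}

We return to the notation of Subsection~\ref{subsec:toricintro}, with $G=S_\nu\times\gm$ and $\chi$ the second projection. Let $d_v\in\widehat{S_\nu}\otimes\mathbb R$ be the weight of the coordinate $x_v$, and put $\kappa:=\sum_vd_v$. For $\theta\in\widehat{S_\nu}\otimes\mathbb R$, the semistable locus is
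\[
U_\theta:=\{x\in\A^\nu\mid\theta\in\op{Cone}(d_v\mid x_v\ne0)\}.
\]
Call a hyperplane spanned by some of the $d_v$ a \newterm{wall}. Away from the walls, $U_\theta$ is locally constant in $\theta$.

\subsection{Crossing One Wall}

Suppose $\theta$ lies on exactly one wall $\lambda^\perp$, where $\lambda$ is a one-parameter subgroup of $S_\nu$. Let $U_+$ and $U_-$ be the semistable loci just on the positive and negative sides of $\theta$. Grade $k[\A^\nu]$ by $\deg x_v=\langle\lambda,d_v\rangle$, and split $\A^\nu=\A_0\times\A_-\times\A_+$ by the sign of the degree. Assume that both signs occur. Let $\eta_\pm>0$ be the sum of $|\deg x_v|$ over the coordinates of $\A_\pm$, so that $\langle\lambda,\kappa\rangle=\eta_+-\eta_-$.

\begin{lemma}\label{lem:wall}
If $\langle\lambda,\kappa\rangle\ge0$, there is a fully faithful functor
\[
\dabs{U_-,G,w}\to\dabs{U_+,G,w}.
\]
It is an equivalence if $\langle\lambda,\kappa\rangle=0$.
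\end{lemma}

\begin{proof}
If $\theta$ is a combination of some weights with positive coefficients, then those weights span $\lambda^\perp$ or the whole space. It follows that $U_\pm$ consists of the points of $U_\theta$ whose component in $\A_\pm$ is nonzero.

Call a module \newterm{free of type $[a,b]$} if it is a finite sum of twists of $k[\A^\nu]$ by characters of $G$, with generators in degrees between $a$ and $b$. Differentials of factorizations preserve degree, since $\chi\circ\lambda=1$. Let $\mathcal W\subseteq\dabs{U_\theta,G,w}$ be the thick subcategory generated by the free factorizations of type $[0,\eta_--1]$.

\emph{Restriction from $\mathcal W$ to either $U_\pm$ is fully faithful.} Put $U_0:=U_\theta\cap\A_0$. The complement of $U_+$ in $U_\theta$ is $U_0\times\A_-\times\{0\}$, which has the open neighborhood $U_0\times\A_-\times\A_+$. The local cohomology of $\cO$ along it is
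\[
H^*(U_0,\cO)\otimes k[\A_-]\otimes H^*_{\{0\}}(\A_+,\cO),
\]
and this lies in degrees at most $-\eta_+\le-\eta_-$. Likewise, the local cohomology along the complement of $U_-$ lies in degrees at least $\eta_-$. For two generators $E,F$ of $\mathcal W$, the terms of $\sHom(E,F)$ are free of type $[1-\eta_-,\eta_--1]$. So each term has the same invariant cohomology on $U_\theta$ as on $U_\pm$. The cohomological dimension is finite, so the same holds for the whole complex. Now apply Lemma~\ref{lem:hom}.

\emph{Restriction from $\mathcal W$ to $U_-$ is essentially surjective.} We begin with an observation. If the components of a factorization on $\A^\nu$ have finite free resolutions of type $[a,b]$, then it has a finite resolution by free factorizations of that type. Indeed, in the proof of Lemma~\ref{lem:resolve}, take $V$ to be the initial term of the resolution. As a module, the kernel is the direct sum of $V[-1]$ and the first syzygy, so we can induct on the length.

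Every coherent factorization on $U_-$ extends to $\A^\nu$: in its pushforward, take a coherent periodic submodule that restricts to it, and add the image of that submodule under $\delta$. By the observation and the syzygy theorem, it is isomorphic on $U_-$ to a free factorization $E$ of some type $[a,b]\supseteq[0,\eta_--1]$.

Suppose $b-a\ge\eta_-$. Let $E'\subseteq E$ be the subfactorization generated by all elements of degree less than $b$. As a module, it is obtained from $E$ by multiplying the summands generated in degree $b$ by the ideal $(x_v\mid\deg x_v<0)$. Thus $E'=E$ on $U_-$. The Koszul complex resolves the altered summands with generators in degrees $[b-\eta_-,b-1]$. By the observation, we may replace $E$ on $U_-$ by a free factorization of type $[a,b-1]$.

Applying this step to the dual factorization of $-w$, and dualizing back, gives type $[a+1,b]$ instead. Dualizing is legitimate because on $U_-$ the resolution is a finite exact sequence of locally free factorizations. Repeating these two steps brings us to type $[0,\eta_--1]$. Since $\mathcal W$ is idempotent complete, restriction is essentially surjective.

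Therefore $\dabs{U_-,G,w}\cong\mathcal W$ embeds in $\dabs{U_+,G,w}$. If $\eta_+=\eta_-$, the same argument with signs reversed shows that restriction to $U_+$ is essentially surjective too.
\end{proof}

\subsection{The Comparison Theorem}

We recall how the fans appear among the sets $U_\theta$ \cite[\S\S14.4, 15.1, 15.2]{CLS11}. The cone
\[
\Gamma_\Sigma:=\bigcap_{\tau\in\Sigma}\op{Cone}(d_v\mid v\notin\tau(1))
\]
has full dimension, and $U_\theta=U_\Sigma\times\gm^{\nu\setminus\Sigma(1)}$ for $\theta$ in its interior. The same holds for $\tilde\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Since $\Sigma(1)$ spans $N_{\mathbb R}$, the projection $S_\nu\to\gm^{\nu\setminus\Sigma(1)}$ is surjective, with kernel $S_{\Sigma(1)}$. Hence
\[
[U_\Sigma\times\gm^{\nu\setminus\Sigma(1)}/G]=[U_\Sigma/H],
\]
and $\chi|_H$ is surjective with kernel $S_{\Sigma(1)}$. So $\mathcal D$ and $\tilde{\mathcal D}$ are the categories $\dabs{U_\theta,G,w}$ for $\theta$ interior to $\Gamma_\Sigma$ and to $\Gamma_{\tilde\Sigma}$. The relation $\sum_v\langle\mathfrak m,v\rangle d_v=0$ gives
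\[
\kappa=\sum_{v\in\nu_{\ne1}}(1-\langle\mathfrak m,v\rangle)\,d_v,
\]
and each $d_v$ in this sum lies in $\Gamma_\Sigma$.

In case (1), it follows that $-\kappa\in\Gamma_\Sigma$. Let $\theta_0$ be a general interior point of $\Gamma_\Sigma$ plus a large multiple of $-\kappa$. Then $\theta_0$ is still interior, and for every wall $\lambda^\perp$,
\[
\langle\lambda,\theta_0\rangle<0\quad\Longrightarrow\quad\langle\lambda,\kappa\rangle\ge0.
\]
The segment from $\theta_0$ to a general interior point of $\Gamma_{\tilde\Sigma}$ meets the walls one at a time. Both endpoints lie in $\op{Cone}(d_v\mid v\in\nu)$, so each wall it crosses has weights on both sides. Lemma~\ref{lem:wall} gives a fully faithful functor in the direction of travel at every crossing, and we compose these functors.

In case (2), use $\kappa$ in place of $-\kappa$, which reverses all the functors. In case (3), we have $\kappa=0$, so all of them are equivalences.

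Finally, $[U_\Sigma/S_{\Sigma(1)}]$ has finite diagonal because $\Sigma$ is simplicial \cite[\S3]{BCS05}. Its canonical bundle is given by the inverse of the character $\prod_{v\in\Sigma(1)}t_v$. If $l\mathfrak m\in M$, the $l$th power of this character is $\prod_{v\in\Sigma(1)}t_v^{\langle l\mathfrak m,v\rangle}$, which is trivial on $S_{\Sigma(1)}$. Corollary~\ref{cor:fcy} now gives the last assertion, with $l=1$ in the almost Gorenstein case.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A Trivial Character}
Let $X$ be a point, $G=1$, and $w=0$. Then $\dabs{X,G,w}$ is the category of finite dimensional $\mathbb Z/2$-graded vector spaces, whose Serre functor is the identity. Here $n=0$, whereas $\dim X-\dim G+1=1$.

\subsection{A Disconnected Group}
Let $K=\gm\rtimes\mu_2$ act on $X=\gm$ by translation and inversion. Take $G=K\times\gm$, with the second factor acting trivially, $\chi$ the projection onto that factor, and $w=0$. Then $[X/K]=B\mu_2$, and $\dabs{X,G,w}$ is the bounded derived category of representations of $\mu_2$. Its Serre functor is the identity.

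Inversion changes the sign of $dx/x$, so $\omega_X$ with its natural linearization is the sign representation. So is $\det\mathfrak k$. Hence $\omega$ is trivial, in agreement with Theorem~\ref{thm:serre}, and the factor $\det\mathfrak k$ cannot be omitted.

\end{document}
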